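\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\codim}{\mathrm{codim}\,}
\newcommand{\po}{{\hspace*{-1ex}}{\bf .  }}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\be{\begin{equation} }
\def\ee{\end{equation} }
\def\proof{\noindent\emph{Proof: }}
\def\qed{\ifhmode\unskip\nobreak\fi\hbox{\hskip5 pt
\vrule width4 pt height6 pt depth1.5 pt \hskip 1pt }}
\newcommand\blfootnote[1]{
\begingroup
\renewcommand\thefootnote{}\footnote{#1}
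\addtocounter{footnote}{-1}
\endgroup
}
\begin{document}

\title{Real Kaehler submanifolds below\\
the Janet-Cartan dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for all $n$ and $p$, on how many variables the free
data of a family of real Kaehler submanifolds
$f\colon M^{2n}\to\R^{2n+p}$ can depend. Apart from finitely many
holomorphic functions, they depend on at most $d$ variables, where
$d\leq 2n$ is the largest integer such that $d(d-1)/2\leq p$, with
strict inequality if $d$ is odd. This number is always attained.

It follows that the codimension $n(2n-1)$ given by the Janet-Cartan
theorem cannot be lowered for Kaehler metrics, although these depend
on a single function. In any Kaehler class of a compact manifold, an
open dense set of metrics admits no local isometric immersion with
smaller codimension. We show that the Janet-Cartan codimension is
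optimal even for Kaehler-Einstein metrics, including the Ricci flat
ones, and for conformally flat metrics.
\end{abstract}
\blfootnote{\textup{2020} \textit{Mathematics Subject Classification}:
53B25, 53C42, 53C55, 12H05.}
\blfootnote{\textit{Key words}: Real Kaehler submanifolds,
Janet-Cartan theorem, characteristic variety.}

By a \emph{real Kaehler submanifold} we mean an isometric immersion
$f\colon M^{2n}\to\R^{2n+p}$, $p\geq 1$, of a Kaehler manifold of
complex dimension $n\geq 2$ into Euclidean space. All maps are of
class $C^\infty$. We do not ask the codimension to be substantial,
and holomorphic immersions are allowed.

The work on these submanifolds suggests that in low codimension they
are built from holomorphic data together with data in few variables.
The hypersurfaces were parametrized by Dajczer and Gromoll \cite{DG1}
in terms of surfaces, and generic conditions on the second fundamental
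form force holomorphicity; see \cite{CCD} and Chapter~15 of \cite{DT}.
Yan and Zheng \cite{YZ} conjectured that for $p\leq 11$ a real Kaehler
submanifold either has large complex relative nullity or lies
holomorphically in a real Kaehler submanifold of higher dimension.
This was shown for $p=3$ in \cite{DG2} and for $p=4$ in \cite{YZ}.
Chion and Dajczer obtained in \cite{CD1} the predicted pointwise
structure of the second fundamental form for all $p\leq 11$, and in
\cite{CD2} the conjecture itself for $p\leq 6$. The method in these
papers is the algebra of flat bilinear forms. It requires $p<n$, and
the estimate on which it rests is false for $p=12$.

At the other end there is the theorem of Janet \cite{Ja} and Cartan
\cite{Ca}: any real analytic Riemannian metric in dimension $m$ admits
local isometric immersions into Euclidean space with codimension
$m(m-1)/2$. Hence any real analytic Kaehler metric is locally that of a
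real Kaehler submanifold with $p=n(2n-1)$. Two basic questions are thus
how large the class of real Kaehler submanifolds of a given codimension
is, and from which codimension on it contains all the real analytic
Kaehler metrics. The purpose of this paper is to answer both.
\vspace{1ex}

We measure the size of a family by counting Taylor coefficients.
Let $\F$ be any nonempty set of real Kaehler submanifolds of $\R^{2n+p}$
written in holomorphic coordinates, that is, of immersions
$f\colon U\subset\C^n\to\R^{2n+p}$ whose induced metrics are Kaehler
for the complex structure of $\C^n$. Let $J^k\F$ be the set of the vectors
$$
\big(\partial_z^\mu\partial_{\bar z}^\nu f(z)\big)_{|\mu|+|\nu|\leq k}
\;\;\mbox{for}\;\;f\in\F\;\;\mbox{and}\;\;z\in U.
$$
The dimension of a subset of a real vector space is understood to be
that of its Zariski closure. An arbitrary function of $d$ real variables
contributes a quantity of order $k^d$ to $\dim J^k\F$, and an arbitrary
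holomorphic function on $\C^n$ one of order $k^n$.

Let $J^k_r\F$ be obtained from $J^k\F$ by retaining only the derivatives
with $|\mu|<r$ or $|\nu|<r$. Since $f$ is real, these are the
coefficients of finitely many power series in $z$ alone and of their
conjugates. Thus $J^k_r\F$ records finitely many formal holomorphic
functions. Finally, set
$$
p_e=\begin{cases}
e(e-1)/2&\mbox{if $e$ is even,}\\
e(e-1)/2+1&\mbox{if $e$ is odd,}
\end{cases}
\qquad d(n,p)=\max\{e\leq 2n\colon p_e\leq p\}.
$$

\begin{theorem}\po\label{main} Let $n\geq 2$, $p\geq 1$ and $d=d(n,p)$.
Then the following facts hold:
\begin{itemize}
\item[(i)] For any family $\F$ of real Kaehler submanifolds
$f\colon M^{2n}\to\R^{2n+p}$ there is an integer $r$ such that
$$
\dim J^k\F\leq\dim J^k_r\F+O(k^d)\;\;\mbox{as}\;\;k\to\infty.
$$
There is a family for which this fails, for every $r$, if $d$ is replaced
by a smaller number.
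\item[(ii)] If $\F$ consists of all the real Kaehler submanifolds
$f\colon M^{2n}\to\R^{2n+p}$, then $\dim J^k\F$ lies between two positive
multiples of $k^{\max\{n,d\}}$.
\end{itemize}
\end{theorem}

Part $(i)$ says that, once finitely many holomorphic functions are given,
the remaining freedom is at most that of finitely many functions of $d$
variables. This number is bounded in terms of $p$ alone. For instance,
we have $d=2$ if $p\leq 3$, $d\leq 5$ if $p\leq 14$, and always
$d<\sqrt{2p}+1$. Hence the principle behind the conjecture of Yan and
Zheng holds in every codimension at the level of generality. The theorem
is a statement about families, and it does not assert that an individual
submanifold has a Kaehler extension. By part $(ii)$, for
$2\leq p<n(n+1)/2$ the class of all real Kaehler submanifolds grows at the
same rate as the class of holomorphic hypersurfaces of $\C^{n+1}$.
\vspace{1ex}

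We turn to the second question. That the Janet-Cartan codimension is
optimal for general Riemannian metrics follows by counting functions;
see Gromov and Rokhlin \cite{GR}. This argument gives nothing for Kaehler
metrics, since they depend on one function, the potential, whereas a
submanifold depends on $p$ functions. Comparing the dimensions of the
spaces of Kaehler curvature tensors and of second fundamental forms
shows that a codimension of about $n^2/8$ is needed in general. The
obstructions found for specific metrics, such as that of Agaoka and
Kaneda \cite{AK} for the complex projective space, are linear in $n$.
It turns out that the Kaehler condition saves no dimension at all.

\begin{theorem}\po\label{generic} The following facts hold for any $n\geq 2$:
\begin{itemize}
\item[(i)] There is a polynomial differential equation that is satisfied,
in holomorphic coordinates, by the metric of any real Kaehler submanifold
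$f\colon M^{2n}\to\R^{2n+p}$ with $p<n(2n-1)$, but not by every Kaehler metric.
\item[(ii)] Any Kaehler class of a compact Kaehler manifold $M^{2n}$
contains a set of metrics, open and dense in the $C^\infty$ topology, for
which no nonempty open subset of $M^{2n}$ admits an isometric immersion into
$\R^{2n+p}$ with $p<n(2n-1)$.
\end{itemize}
\end{theorem}

Kaehler-Einstein metrics depend only on functions of $2n-1$ variables.
Nevertheless, they also require the full codimension.

\begin{theorem}\po\label{einstein} Let $n\geq 2$ and $\kappa\in\R$. The
$k$-jets of the Kaehler metrics on open subsets of $\C^n$ with
$\mathrm{Ric}=\kappa g$ form a set of dimension at least a positive multiple
of $k^{2n-1}$. The $k$-jets of those that admit an isometric immersion into
$\R^{2n+p}$ with $p<n(2n-1)$ form a set of dimension $O(k^{2n-2})$.
Consequently, there are Kaehler metrics with $\mathrm{Ric}=\kappa g$ for which
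the least codimension of a local isometric immersion into Euclidean space is
exactly $n(2n-1)$ at every point.
\end{theorem}

For example, there are Ricci flat Kaehler surfaces no open subset of which
can be isometrically immersed in $\R^9$. The method applies to other classes
of metrics that depend on one function, and we record the simplest case.

\begin{theorem}\po\label{conformal} Let $m\geq 3$. The $k$-jets of the
positive functions $\varrho$ on open subsets of $\R^m$ such that
$\varrho\sum_idt_i^2$ admits an isometric immersion into $\R^{m+p}$ with
$p<m(m-1)/2$ form a set of dimension $O(k^{m-1})$. Hence the Janet-Cartan
codimension is optimal for conformally flat metrics.
\end{theorem}

We now explain the idea of the proofs. A free function in a family produces
infinitesimal deformations that oscillate rapidly along a complex covector
$\xi$ with a normal amplitude $w$. If $\xi$ is not of type $(1,0)$ or $(0,1)$,
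then for the metric to remain Kaehler the second fundamental form in the
direction $w$ has to be of the form
$$
A_w=\xi v+c\,\xi^{1,0}\xi^{0,1}
$$
for some covector $v$ and scalar $c$. For $c=0$ this is the familiar
equation for the characteristics of the isometric immersion problem,
studied in \cite{BBG} and \cite{BGY}. By itself it is too weak. For instance,
it is solvable for every $\xi$ if all Hermitian forms occur among the $A_w$,
and that takes only $p=n^2$. The new point is that the equation must itself
persist under the deformations. A deformation with data $(\xi,w)$ changes
$A_{w'}$ by $\<w,w'\>\xi^2$ to leading order, and $\<w,\bar w\>\neq 0$ because
the ambient metric is definite. This forces the squares $\xi^2$ to occur among
the $A_w$, up to terms that can be controlled, and thus the codimension to
be large.

The equations of a real Kaehler submanifold are overdetermined, and we do not
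know their integrability conditions. For that reason we argue at a generic
point of the family in the sense of differential algebra. The passage from the
growth of jets to a module of differentials is due to Kolchin \cite{Ko} and
Johnson \cite{Jo}.

\section{Preliminaries}

In this section we attach to a family of immersions finitely many differential
fields, and to each of them a characteristic variety. The Kaehler condition
plays no role here.
\vspace{2ex}

Let $\F$ be a nonempty set of immersions of open subsets of $\R^m$ into
$\R^{m+p}$. We denote by $t_1,\ldots,t_m$ the coordinates of $\R^m$ and write
$\partial_i=\partial/\partial t_i$. Let $\mathcal{R}$ be the ring of real
polynomials in the partial derivatives of all orders of the components of an
indeterminate map $f=(f^1,\ldots,f^{m+p})$. We set $f_i=\partial_if$,
$f_{ij}=\partial_i\partial_jf$ and $g_{ij}=\<f_i,f_j\>$. The polynomials that
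vanish identically on every member of $\F$ form an ideal
$I\subset\mathcal{R}$ which is \emph{differential}, that is, stable under
the $\partial_i$.

A field is called \emph{formally real} if a sum of squares vanishes in it
only when all its terms do.

\begin{proposition}\po\label{primes} There are prime differential ideals
$I_1,\ldots,I_q$ with $I=I_1\cap\cdots\cap I_q$ such that the fields of
fractions $\K_j$ of the rings $\mathcal{R}/I_j$ satisfy:
\begin{itemize}
\item[(i)] Each $\K_j$ is formally real and $\det(g_{il})\neq 0$ in $\K_j$.
\item[(ii)] If $P_1,\ldots,P_l\in\mathcal{R}$, then the dimension of the set
of values taken by $(P_1,\ldots,P_l)$ on the members of $\F$ is the largest of
the transcendence degrees over $\R$ of the subfields
$\R(P_1,\ldots,P_l)\subset\K_j$.
\end{itemize}
\end{proposition}

\proof The ideal $I$ is radical. By the theorem of Ritt and Raudenbush, any
radical differential ideal of $\mathcal{R}$ is a finite intersection of prime
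differential ideals; see Chapter~III of \cite{Ko}. We take the intersection
irredundant, so that for each $j$ there is $b\notin I_j$ that belongs to all the
other factors. If $\sum_la_l^2\in I_j$ then $\sum_l(a_lb)^2\in I$. Since the
members of $\F$ are real, we obtain $a_lb\in I$ and hence $a_l\in I_j$. If
$\det(g_{il})\in I_j$ then $b\det(g_{il})\in I$. Since the determinant does not
vanish on an immersion, this gives $b\in I$, a contradiction. Thus $(i)$ holds.

The dimension of a subset of $\R^l$ is the largest number of coordinate
functions that are algebraically independent on it. Some of the $P_i$ satisfy a
nontrivial relation modulo $I$ if and only if they satisfy one modulo each
$I_j$, as is seen by multiplying the latter relations. This gives
$(ii)$.\vspace{2ex}\qed

We fix one of these fields $\K=\K_j$ and call it a \emph{generic point} of
$\F$. From now on $f$ denotes the corresponding vector of $\K^{m+p}$. It
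satisfies every polynomial differential equation that holds for all members
of $\F$.

Let $\E$ be obtained by adjoining $\sqrt{-1}$ to a real closure of $\K$. Then
$\E\supset\C$ is an algebraic closure of $\K$, and it carries a conjugation
$a\mapsto\bar a$ that fixes $\K$. We denote by $\<\,,\,\>$ the standard
\emph{bilinear} form of $\E^{m+p}$. The only use of formal reality will be that
\be\label{positive}
\<w,\bar w\>\neq 0\;\;\mbox{for any}\;\;0\neq w\in\E^{m+p}.
\ee
Varieties are taken over $\E$ with the Zariski topology. The image $\bar C$ of
an irreducible variety $C$ under the conjugation is an irreducible variety of
the same dimension.

Let $V=\E^m$ be the space of covectors $\xi=\sum_i\xi_idt_i$, and let $S^2V$ be
the space of quadratic forms in the $dt_i$. The product of $\xi,v\in V$ is
written $\xi v\in S^2V$. For a subspace $U\subset V$ we have
$S^2V/UV=S^2(V/U)$. The \emph{normal space} $\N\subset\E^{m+p}$ is the
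orthogonal complement of $f_1,\ldots,f_m$. It has dimension $p$ and is
complementary to the span of these vectors. We denote
$$
g=\sum_{i,j}g_{ij}dt_idt_j,\qquad A_w=\sum_{i,j}\<w,f_{ij}\>dt_idt_j
\qquad\mbox{and}\qquad\A=\{A_w\colon w\in\N\}.
$$
Since $f$ is fixed by the conjugation, then $\bar\N=\N$ and
$A_{\bar w}=\overline{A_w}$.
\vspace{1ex}

The $\partial_i$ extend uniquely to commuting derivations of $\E$. Let $\Omega$
be the vector space of differentials of $\E$ over $\C$ and
$\delta\colon\E\to\Omega$ the universal derivation. Because the characteristic
is zero, the dimension of the span of $\delta a_1,\ldots,\delta a_l$ is the
transcendence degree of $\C(a_1,\ldots,a_l)$ over $\C$. Moreover, this span
contains $\delta a$ for any $a$ algebraic over that field. The rule
$$
\partial_i(a\,\delta b)=(\partial_ia)\,\delta b+a\,\delta(\partial_ib)
$$
makes $\Omega$ a module over the ring of differential operators
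$\D=\E[\partial_1,\ldots,\partial_m]$; see \cite{Jo}. It is generated by the
components of $\delta f$.

Let $L$ be a $\D$-module generated by $e_1,\ldots,e_l$, and assign to each $e_j$
an integer weight $k_j\geq 0$. Let $L_k$ be the span over $\E$ of the
$\partial^\mu e_j$ with $|\mu|+k_j\leq k$. Then $\gr L=\oplus_kL_k/L_{k-1}$ is a
finitely generated graded module over the ring of polynomial functions on $V$,
where the $i$-th coordinate acts as $\partial_i$. Its support is a closed cone
$\Ch(L)\subset V$ called the \emph{characteristic variety} of $L$.

\begin{proposition}\po\label{filtered} The following facts hold:
\begin{itemize}
\item[(i)] The variety $\Ch(L)$ does not depend on the generators or on the
weights.
\item[(ii)] If $L'\subset L$ is a finitely generated submodule then
$\Ch(L')\subset\Ch(L)$.
\item[(iii)] If $\dim\Ch(L)\leq e$ then $\dim L_k=O(k^e)$.
\end{itemize}
\end{proposition}

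\proof Parts $(i)$ and $(ii)$ hold over any filtered ring whose graded ring is
commutative and Noetherian; see Section~D.3 in \cite{HTT}. Part $(iii)$ is
Hilbert's theorem on graded modules.\vspace{2ex}\qed

A \emph{symbol} of $L$ at $\xi\in V$ is a sequence of $\E$-linear maps
$s_k\colon L_k\to\E$ such that
$$
s_k(L_{k-1})=0\;\;\mbox{and}\;\;s_{k+1}(\partial_ia)=\xi_is_k(a)
\;\;\mbox{for any}\;\;a\in L_k.
$$
In other words, it is a linear form on the fiber of $\gr L$ at $\xi$. Thus
$\xi\in\Ch(L)$ if and only if there is a nonzero symbol at $\xi$. A symbol is
determined by the values $s_{k_j}(e_j)$.

For $\Omega$ we choose generators adapted to the immersion. Let
$\tau_i=\<\delta f,f_i\>$ and let $\zeta$ be the normal component of $\delta f$,
so that
$$
\delta f=\sum_{i,j}g^{ij}\tau_if_j+\zeta.
$$
We give weight $0$ to the $\tau_i$ and weight $1$ to the components of $\zeta$.
The notation $\Omega_k$ and the symbols of $\Omega$ always refer to this choice.
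Then a symbol of $\Omega$ is identified with the triple $(\xi,v,w)$, where
$$
v=\sum_is_0(\tau_i)dt_i\in V\;\;\mbox{and}\;\;w=s_1(\zeta)\in\N.
$$
These triples form a closed subvariety of $V\times V\times\N$, defined by the
relations among the generators of $\gr\Omega$.

\begin{proposition}\po\label{symbols} The components of $\delta g$, $\delta f_i$
and $\delta f_{ij}$ belong to $\Omega_1$, $\Omega_2$ and $\Omega_3$, respectively.
Any symbol $(\xi,v,w)$ of $\Omega$ satisfies
\be\label{firstvar}
s_1(\delta g)=2(\xi v-A_w)
\ee
and
\be\label{secondvar}
s_3(\delta f_{ij})=\xi_i\xi_jw.
\ee
\end{proposition}

\proof We have
$\delta g_{ij}=\partial_i\tau_j+\partial_j\tau_i-2\<\delta f,f_{ij}\>$ and
$\delta f\equiv\zeta$ modulo $\Omega_0$. This gives the assertions about
$\delta g$. The others follow from $\delta f_i=\partial_i\delta f$ and
$\delta f_{ij}\equiv\partial_i\partial_j\zeta$ modulo $\Omega_2$.\qed

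\section{The proofs}

We begin with a general result on the characteristic variety of a family of
Euclidean submanifolds, which contains the main argument. Then we specialize it
to real Kaehler submanifolds and deduce the four theorems.

\begin{theorem}\po\label{squares} Let $\sigma\colon V\to S^2V$ be a polynomial
map with coefficients in $\R$ and let $C\subset\Ch(\Omega)$ be an irreducible
closed subvariety. Assume that any nonzero symbol $(\xi,v,w)$ of $\Omega$ with
$\xi$ in some dense open subset of $C$ has $w\neq 0$ and satisfies
\be\label{equation}
A_w=\xi v+c\,\sigma(\xi)
\ee
for some $c\in\E$. Then for any $\xi'$ in a dense open set of smooth points of
$\bar C$ there is a solution $(\xi',v',w',c')$ of \eqref{equation}, with
$0\neq w'\in\N$, such that the linear map $\Theta\colon V\to S^2V$ given by
$$
\Theta(\eta)=\eta v'+c'\,d\sigma_{\xi'}(\eta)
$$
has the following properties:
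\begin{itemize}
\item[(i)] $\Theta(T_{\xi'}\bar C)\subset\A+\xi'V$.
\item[(ii)] $\xi^2\in\A+\xi'V+\Theta(V)$ for any $\xi\in C$.
\item[(iii)] If $\delta\xi'_i\in\Omega_2$ for $1\leq i\leq m$, then
$\xi^2\in\A+\xi'V$ for any $\xi\in C$.
\end{itemize}
\end{theorem}

\proof The solutions $(\xi,v,w,c)$ of \eqref{equation} such that $(\xi,v,w)$ is a
symbol, $\xi\in C$ and $w\neq 0$ form a locally closed set whose projection to $C$
is dense. Let $S$ be an irreducible component of this set that dominates $C$.
Since $\sigma$ has real coefficients, the irreducible variety $\bar S$ also
consists of solutions of \eqref{equation}, and it dominates $\bar C$.

There is a dense open set of smooth points of $\bar S$ that lie over smooth
points of $\bar C$ and at which the differential of the projection is onto.
We shrink it so that $c$ has no zeros there, unless $c$ vanishes identically on
$\bar S$. Its image contains a dense open subset of $\bar C$. Let
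$(\xi',v',w',c')$ be any of its points. By \eqref{equation} we have
\be\label{alternative}
c'=0\;\;\mbox{or}\;\;\sigma(\xi')\in\A+\xi'V.
\ee

Any $\eta\in T_{\xi'}\bar C$ lifts to a vector $(\eta,\dot v,\dot w,\dot c)$
tangent to $\bar S$, and then
$$
A_{\dot w}=\xi'\dot v+\dot c\,\sigma(\xi')+\Theta(\eta).
$$
If $c'=0$ then $\dot c=0$ by our choice of the point. Hence $(i)$ follows from
\eqref{alternative}.
\vspace{1ex}

To prove $(ii)$ and $(iii)$, let $\lambda$ be a linear form on $S^2V$ that
vanishes on $\A+\xi'V$, and in the case of $(ii)$ also on $\Theta(V)$. We have to
show that $\lambda(\xi^2)=0$ for any $\xi\in C$. Set
$\lambda^{ij}=\lambda(dt_idt_j)$. That $\lambda$ vanishes on $\A$ means that
$\sum_{i,j}\lambda^{ij}f_{ij}$ is orthogonal to $\N$. Hence
\be\label{tangent}
\sum_{i,j}\lambda^{ij}f_{ij}=\sum_lb^lf_l
\ee
for some $b^l\in\E$.

The coordinates of $\xi',v',w'$ and $c'$ are elements of $\E$, and therefore we
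can apply $\delta$ to the identities
$$
\<w',f_l\>=0\;\;\mbox{and}\;\;
\sum_{i,j}\<w',f_{ij}\>dt_idt_j=\xi'v'+c'\sigma(\xi').
$$
The first one gives $\<\delta w',f_l\>=-\<w',\delta f_l\>\in\Omega_2$. The second
one gives, in $S^2V\otimes\Omega$, that
$$
\sum_{i,j}\big(\<\delta w',f_{ij}\>+\<w',\delta f_{ij}\>\big)dt_idt_j
=\xi'\,\delta v'+\sigma(\xi')\,\delta c'+\sum_i\Theta(dt_i)\,\delta\xi'_i.
$$
We now apply $\lambda$. The first term on the right-hand side is annihilated.
So is the second, by \eqref{alternative}, since $c'=0$ implies $\delta c'=0$.
Using \eqref{tangent}, we obtain
$$
\sum_{i,j}\lambda^{ij}\<w',\delta f_{ij}\>
=\sum_lb^l\<w',\delta f_l\>+\sum_i\lambda(\Theta(dt_i))\,\delta\xi'_i.
$$
In the case of $(ii)$ the last sum vanishes, and in the case of $(iii)$ it
belongs to $\Omega_2$. Thus in both cases the left-hand side belongs to
$\Omega_2$. Evaluating $s_3$ on it and using \eqref{secondvar} yields
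\be\label{key}
\lambda(\xi^2)\<w',w\>=0\;\;\mbox{for any symbol}\;\;(\xi,v,w)\;\;
\mbox{of}\;\;\Omega.
\ee

The conjugate of $(\xi',v',w',c')$ is a point of $S$, and at that point
$\<w',w\>=\<w',\bar w'\>\neq 0$ by \eqref{positive}. Since $S$ is irreducible,
it follows from \eqref{key} that $\lambda(\xi^2)$ vanishes on all of $S$, and
hence on $C$.\vspace{2ex}\qed

In the next two results $\F$ is a family of real Kaehler submanifolds in
holomorphic coordinates $z_1,\ldots,z_n$, and thus $m=2n$. Then $V=X\oplus Y$,
where $X$ is spanned by the $dz_a$ and $Y=\bar X$ by the $d\bar z_a$. We write
$$
\xi=x+y\;\;\mbox{where}\;\;x=\sum_ax_adz_a\in X\;\;\mbox{and}\;\;
y=\sum_ay_ad\bar z_a\in Y.
$$
In a graded module $\gr L$ the operators $\partial/\partial z_a$ and
$\partial/\partial\bar z_a$ act as the coordinates $x_a$ and $y_a$, respectively.
The map $\sigma(\xi)=xy$ commutes with the conjugation and has coefficients in
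$\C$. Hence its coefficients are real.

\begin{lemma}\po\label{kaehler} Let $\xi\in V$ satisfy $\xi\notin X\cup Y$.
\begin{itemize}
\item[(i)] Let $L\subset\Omega$ be a submodule, filtered as above, such that $L_j$
contains the components of $\delta g$. Then $s_j(\delta g)$ is a multiple of $xy$
for any symbol of $L$ at $\xi$.
\item[(ii)] Any nonzero symbol $(\xi,v,w)$ of $\Omega$ has $w\neq 0$ and satisfies
\eqref{equation} with $\sigma(\xi)=xy$.
\end{itemize}
\end{lemma}

\proof The Kaehler condition says that
$g=\sum_{a,b}g_{a\bar b}dz_ad\bar z_b$ with
$$
\frac{\partial g_{a\bar b}}{\partial z_l}=\frac{\partial g_{l\bar b}}{\partial z_a}
\;\;\mbox{and}\;\;
\frac{\partial g_{a\bar b}}{\partial\bar z_l}
=\frac{\partial g_{a\bar l}}{\partial\bar z_b}\,\cdot
$$
These equations are linear with constant coefficients, and so they also hold for
$\delta g$. Therefore $s_j(\delta g)=\sum_{a,b}h_{a\bar b}dz_ad\bar z_b$ where
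$x_lh_{a\bar b}=x_ah_{l\bar b}$ and $y_lh_{a\bar b}=y_bh_{a\bar l}$. Since
$x\neq 0$ and $y\neq 0$, this gives $(i)$.

Equation \eqref{equation} follows from $(i)$ and \eqref{firstvar}. If $w=0$, then
$\xi v$ has no components in $S^2X$ and $S^2Y$. These components are $xv_X$ and
$yv_Y$, where the subscript denotes projection. Hence $v=0$ and the symbol
vanishes.\qed

\begin{theorem}\po\label{estimate} Let $C$ be an irreducible component of
$\Ch(\Omega)$ of dimension $e\geq 2$ that is not contained in $X\cup Y$.
Then $p\geq p_e$.
\end{theorem}

\proof By Lemma \ref{kaehler} we may apply Theorem \ref{squares} with
$\sigma(\xi)=xy$. Let $\xi'=x'+y'$ be a general point of the cone $\bar C$ and set
$T=T_{\xi'}\bar C$. Then $\xi'\in T$, $\xi'\notin X\cup Y$ and
$$
\Theta(\eta)=\eta v'+c'(\eta_Xy'+x'\eta_Y).
$$
We say that a subspace $U\subset V$ is \emph{split} if
$U=(U\cap X)\oplus(U\cap Y)$. Observe that $\Theta(U)\subset UV$ if $U$ is split,
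and also if $U$ contains $x'$ and $y'$.

Let $U$ be of one of these two kinds. Let $\pi\colon V\to V/(U+\E\xi')$ be the
projection and $\pi_2$ the induced map between the symmetric squares. Then $\pi_2$
annihilates $\xi'V$ and $\Theta(U)$. By parts $(i)$ and $(ii)$ of
Theorem \ref{squares}, for any complement $U'$ of $T+U$ in $V$ we have
$$
(\pi\xi)^2\in\pi_2(\A)+\pi_2\Theta(U')\;\;\mbox{for any}\;\;\xi\in C.
$$
If $\pi(C)$ has dimension $j$, then it dominates a linear quotient of dimension
$j$, and therefore the squares of its elements span a space of dimension at least
$j(j+1)/2$. We conclude that
\be\label{count}
p\geq\dim\pi_2(\A)\geq j(j+1)/2-\codim(T+U)\;\;\mbox{where}\;\;j=\dim\pi(C).
\ee
We distinguish three cases.
\vspace{1ex}

\noindent\emph{Case 1: $C$ is a split linear subspace and $\bar C=C$}.
The conjugation interchanges $C\cap X$ and $C\cap Y$, and thus $e$ is even.
Let $U$ be a split complement of $C=T$. Then $j=e-1$, and \eqref{count} gives
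$p\geq e(e-1)/2=p_e$.
\vspace{1ex}

\noindent\emph{Case 2: $C$ is a linear subspace that is not split and $\bar C=C$}.
Since $\xi'$ is general, we have $x'\notin C$. Let $U$ be spanned by $\xi'$ and a
complement of $C$ that contains $x'$. Then $x',y'\in U$, $T+U=V$ and $j=e-1$.
Moreover, the map $\pi_2$ annihilates $A_{w'}=\xi'v'+c'x'y'$. Since $w'\neq 0$,
we have $\dim\pi_2(\A)\leq p-1$, and \eqref{count} gives
$p\geq e(e-1)/2+1\geq p_e$.
\vspace{1ex}

\noindent\emph{Case 3: $C$ is not linear or $\bar C\neq C$}.
The vectors $\eta$ such that $C+\E\eta\subset C$ form a linear subspace contained
in $C$. It does not contain $\bar C$, since otherwise it would be equal to both
$\bar C$ and $C$ by dimension. Hence it does not contain the general point $\xi'$.
It follows that there is a smooth point $\xi\in C$ with $\xi'\notin T_\xi C$.
In fact, otherwise the image of $C$ in $V/\E\xi'$ would have dimension $e-1$, and
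$C$ would be the full preimage of the closure of that image. Thus
$T_1=T_\xi C\oplus\E\xi'$ has dimension $e+1$.

Call a linear form on $V$ \emph{pure} if it vanishes on $X$ or on $Y$. The pure
forms span $V^*$. Each of $T$ and $T_1$ has dimension at least two and is contained
neither in $X$ nor in $Y$. Hence a general form vanishing on $X$ and a general form
vanishing on $Y$ are linearly independent on $T$ as well as on $T_1$. We complete
such a pair to a basis of $T^*$ by means of $e-2$ pure forms, and to a basis of
$T_1^*$ by means of $e-1$ pure forms. The common kernel $U$ of all these forms is
split and satisfies
$$
\codim U\leq 2e-1\;\;\mbox{and}\;\;U\cap T=U\cap T_1=0.
$$
Then $\codim(T+U)\leq e-1$. Moreover, the map $\pi$ is injective on $T_\xi C$, and
thus $j=e$. Now \eqref{count} gives
$$
p\geq e(e+1)/2-(e-1)=e(e-1)/2+1\geq p_e,
$$
which completes the proof.\vspace{2ex}\qed

We are ready to prove the theorems of the introduction.
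\vspace{2ex}

\noindent\emph{Proof of Theorem \ref{main}:} Fix a generic point of $\F$. By
Theorem \ref{estimate}, and since $d\geq 2$, we have
$\Ch(\Omega)\subset X\cup Y\cup C_0$ where $C_0$ is a closed cone of dimension at
most $d$.

Let $L$ be the module $\Omega$ filtered by giving weight zero to the components of
$\delta f$. Then $L_k$ is spanned by the components of the
$\delta(\partial_z^\mu\partial_{\bar z}^\nu f)$ with $|\mu|+|\nu|\leq k$. Let
$L_k^r\subset L_k$ be spanned by those with $|\mu|<r$ or $|\nu|<r$. Let
$\mathfrak{a}$ be the ideal generated by the products $x_ay_b$, whose zero set is
$X\cup Y$, and let $\mathfrak{b}$ be the ideal of $C_0$. By
Proposition \ref{filtered} the support of $\gr L$ is $\Ch(\Omega)$. Hence, by the
Nullstellensatz, the ideal $\mathfrak{a}^r\mathfrak{b}^r$ annihilates $\gr L$ for
all large $r$. Then the graded module $G=\mathfrak{a}^r\gr L$ is supported in
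$C_0$.

The class in $L_j/L_{j-1}$ of a component of
$\delta(\partial_z^\mu\partial_{\bar z}^\nu f)$ with $|\mu|+|\nu|=j$ and
$|\mu|,|\nu|\geq r$ belongs to the homogeneous part $G_j$. Therefore
$$
\dim L_k\leq\dim L^r_k+\sum_{j\leq k}\dim G_j=\dim L^r_k+O(k^d).
$$
There are finitely many generic points, and we take $r$ large enough for all of
them. By Proposition \ref{primes}, the maxima of $\dim L_k$ and $\dim L_k^r$ over
the generic points are $\dim J^k\F$ and $\dim J^k_r\F$, resp. This proves the
estimate in $(i)$.

To see that it is sharp, we construct a family of immersions $f_0$ of neighborhoods
of the origin of $\R^d$ into $\R^{d+p_d}$. Here $\R^d\subset\C^n$ is $\C^{d/2}$ if
$d$ is even and $\C^{(d-1)/2}\times\R$ if $d$ is odd.

If $d$ is even, let $\phi$ be any real polynomial on $\C^{d/2}$ without terms of
degree less than three. Let $f_0$ be the isometric immersion, given by the
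Janet-Cartan theorem, of the Kaehler metric with potential $|z|^2+\phi$. The $k$-jet
of $f_0$ determines polynomially all the coefficients of $\phi$ of degree at most
$k+1$ that involve both $z$ and $\bar z$.

If $d$ is odd, let $h$ be any real polynomial on $\R^d$ with $dh(0)=0$. The
Janet-Cartan theorem gives an isometric immersion $\psi$ of the metric
$\sum_idt_i^2-dh^2$ into $\R^{d(d+1)/2}$. Then $f_0=(\psi,h)$ induces the standard
flat metric.

In both cases, let $\F$ consist of the products of the $f_0$ with the identity of
$\R^{2n-d}$, followed by the inclusion of $\R^{2n+p_d}$ into $\R^{2n+p}$. These are
real Kaehler submanifolds in holomorphic coordinates, and $\dim J^k\F$ is at least a
positive multiple of $k^d$. On the other hand, up to linear terms the members of $\F$
involve only the first $\lceil d/2\rceil$ complex variables. Thus
$\dim J^k_r\F=O(k^{\lceil d/2\rceil})$ for every $r$. Since $\lceil d/2\rceil<d$,
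the proof of $(i)$ is complete.

The upper bound in $(ii)$ follows from $(i)$, since $J^k_r\F$ lies in a vector space
of dimension $O(k^n)$. The lower bound follows from the above examples together with
the local biholomorphisms of $\C^n\subset\R^{2n+p}$.\vspace{2ex}\qed

\noindent\emph{Proof of Theorem \ref{generic}:} It suffices to consider
$p=n(2n-1)-1$. Then $p<p_{2n}$, and hence $\max\{n,d(n,p)\}\leq 2n-1$.

Let $W_k$ be the vector space of $k$-jets at the origin of closed real $(1,1)$-forms
on $\C^n$. Its dimension is at least a positive multiple of $k^{2n}$. Let
$\Sigma_k\subset W_k$ be the Zariski closure of the set of jets of the Kaehler forms
of real Kaehler submanifolds of codimension $p$. This set is a polynomial image of
$J^{k+1}\F$, where $\F$ is the family of all such submanifolds. Thus
$\dim\Sigma_k=O(k^{2n-1})$ by Theorem \ref{main}. We fix $k$ such that $\Sigma_k$ has
codimension greater than $2n$ in $W_k$. Since the jets of Kaehler forms are an open
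subset of $W_k$, any nonzero polynomial that vanishes on $\Sigma_k$ gives $(i)$.

The holomorphic changes of coordinates that fix the origin act linearly on $W_k$ and
preserve $\Sigma_k$. Hence it is meaningful to say that the $k$-jet of a Kaehler form
$\omega$ on $M^{2n}$ avoids $\Sigma_k$ at every point. If it does, no nonempty open
subset of $M^{2n}$ admits an isometric immersion into $\R^{2n+p}$. This condition is
open because $M^{2n}$ is compact. At each point, the map
$$
j^{k+2}\psi\mapsto j^k(\omega+\sqrt{-1}\,\partial\bar\partial\psi)
$$
from the jets of real functions to $W_k$ is affine and onto. Thus, over a coordinate
chart, the preimage of $\Sigma_k$ is a finite union of submanifolds of the jet bundle
of codimension greater than $2n$. By Thom's transversality theorem, there are
arbitrarily small functions $\psi$ whose jets avoid it. This proves
$(ii)$.\vspace{2ex}\qed

\noindent\emph{Proof of Theorem \ref{einstein}:} The metric
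$\sum_{a,b}\phi_{a\bar b}dz_ad\bar z_b$ with potential $\phi$ satisfies
$\mathrm{Ric}=\kappa g$ if $\det(\phi_{a\bar b})=e^{-\kappa\phi/2}$. Let
$t=\mathrm{Re}\,z_n$ and prescribe on the hyperplane $t=0$ the data
$\phi=|z|^2+\psi$ and $\partial\phi/\partial t=0$, where $\psi$ is any real
polynomial in the other $2n-1$ real variables without terms of degree less than
three. The equation can be solved for $\partial^2\phi/\partial t^2$ near the origin.
The Cauchy-Kowalevski theorem gives a real analytic solution, and it has
$\phi_{a\bar b}(0)=\delta_{ab}$. The linear map $j^{k+2}\phi\mapsto j^kg$ has a kernel
of dimension $O(k^n)$, and $n<2n-1$. This proves the first assertion.

Let $\F$ be the family of all real Kaehler submanifolds with codimension
$p=n(2n-1)-1$ and $\mathrm{Ric}=\kappa g$, which we may assume nonempty. Fix a generic
point of $\F$. Let $L\subset\Omega$ be the submodule generated by the components of
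$\delta g$, all with weight zero. By Propositions \ref{primes} and \ref{filtered}, the
second assertion will follow once we show that $\dim\Ch(L)\leq 2n-2$.

Let $C\subset V$ be the zero set of the nondegenerate quadratic form
$$
q(\xi)=\sum_{a,b}g^{a\bar b}x_ay_b,
$$
where $(g^{a\bar b})$ is the inverse metric. Then $C=\bar C$ is irreducible of
dimension $2n-1$ and contains $X\cup Y$. Applying $\delta$ to the Einstein equation
gives
$$
-2\frac{\partial^2}{\partial z_i\partial\bar z_j}
\sum_{a,b}g^{a\bar b}\delta g_{a\bar b}=\kappa\,\delta g_{i\bar j}.
$$
Consider a nonzero symbol of $L$ at $\xi\notin X\cup Y$. By Lemma \ref{kaehler} we have
$s_0(\delta g)=c\,xy$ with $c\neq 0$. Evaluating $s_2$ on the above equation yields
$c\,x_iy_jq(\xi)=0$ for all $i,j$. Hence $\Ch(L)\subset C$, and it remains to exclude
equality.

Suppose that $\Ch(L)=C$. Then $C\subset\Ch(\Omega)$ by Proposition \ref{filtered}, and
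Theorem \ref{squares} applies to $C$ by Lemma \ref{kaehler}. The variety $C$ is defined
over the algebraic closure $\E_0\subset\E$ of the field generated over $\C$ by the
$g_{ij}$. Hence its points with coordinates in $\E_0$ are dense, and we choose
$\xi'\neq 0$ among them. Then the $\delta\xi'_i$ lie in the span of the $\delta g_{jl}$,
and thus in $\Omega_1$. Part $(iii)$ of Theorem \ref{squares} gives that
$\xi^2\in\A+\xi'V$ for any $\xi\in C$.

Let $\lambda$ be a linear form on $S^2V$ that vanishes on $\A+\xi'V$. The quadratic form
$\xi\mapsto\lambda(\xi^2)$ vanishes on $C$, and so it is a multiple of $q$. It also has
$\xi'$ in its kernel. Since $q$ is nondegenerate, then $\lambda=0$. Therefore $\A$ maps
onto $S^2(V/\E\xi')$, which has dimension $n(2n-1)>p$. This is a contradiction.

For the last assertion take $k$ large. The metrics constructed above are so many that
one of them has its $k$-jet at the origin outside the Zariski closure of the set of
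$k$-jets of the metrics induced by $\F$. The same then holds at all points of a
neighborhood of the origin. No nonempty open subset of that neighborhood admits an
isometric immersion with codimension less than $n(2n-1)$, whereas the Janet-Cartan
theorem gives local isometric immersions with this codimension.\vspace{2ex}\qed

\noindent\emph{Proof of Theorem \ref{conformal}:} Let $\F$ be the family of all
conformal immersions of open subsets of $\R^m$ into $\R^{m+p}$, where $p=m(m-1)/2-1$.
Since $\varrho=g_{11}$, by Propositions \ref{primes} and \ref{filtered} it suffices to
show that $\Ch(\Omega)\neq V$ at any generic point. Suppose that $\Ch(\Omega)=V$.

The tensor $\delta g$ is a multiple of $\sigma=\sum_idt_i^2$. By \eqref{firstvar}, any
symbol satisfies \eqref{equation} for this constant map $\sigma$. If $\xi\neq 0$ and
$w=0$, then $c=0$ because $\xi v$ has rank at most two and $m\geq 3$, and hence $v=0$.
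Thus Theorem \ref{squares} applies to $C=V$. Since $\C^m$ is dense in $V$, we may take
$0\neq\xi'\in\C^m$, and then $\delta\xi'=0$. Part $(iii)$ gives $\A+\xi'V=S^2V$, and
therefore $p\geq m(m-1)/2$, a contradiction.

Finally, the $k$-jets of all positive functions form a set of dimension greater than
$k^m/m!$, and hence for large $k$ there are polynomials $\varrho$ that admit no such
immersion near the origin.\qed

\begin{remark}\po {\em It is essential that the ambient metric is definite. The map
$$
t\mapsto\sqrt{\varrho}\,\big(t,(1-|t|^2)/2,(1+|t|^2)/2\big)
$$
is an isometric immersion of $\varrho\sum_idt_i^2$ into the Lorentzian space of
dimension $m+2$ for every $\varrho$. Here the normal amplitude $w$ is a null vector, and
\eqref{key} gives no information.
}\end{remark}

\begin{remark}\po {\em The theorem of Ritt and Raudenbush is used only as a finiteness
statement. Our argument gives no bound for the integer $r$ in Theorem \ref{main} nor for
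the order of the differential equation in Theorem \ref{generic}.
}\end{remark}

\end{document}
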